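\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,mathtools,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\hfrak}{\mathfrak{H}}
\newcommand{\hseq}{\mathfrak{H}_{\mathrm{seq}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dG}{\mathrm{d}\Gamma(\omega)}
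\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\Span}{\operatorname{Span}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the renormalization of GSB models]{A short proof of the renormalization of generalized spin--boson models with critical ultraviolet divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alvarez, Lill, Lonigro and Valent\'in Mart\'in on the self-energy renormalization of generalized spin--boson models with commuting transition matrices, the critical case included. A damping factor $r^{\cN}$, placed between two unbounded dressing operators, produces a bounded operator that intertwines the displaced annihilation operators of two different models. Both the construction of the renormalized Hamiltonian and norm resolvent convergence follow from one elementary bound on this operator. We also obtain an explicit error estimate, and we determine for which one-boson bases the Friedrichs extension used in the original construction is the limit of the cut-off Hamiltonians.
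\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In a generalized spin--boson (GSB) model~\cite{AH}, a $D$-level system emits and absorbs the quanta of a Bose field. States are vectors of $\hfrak=\mathbb{C}^D\otimes\fock$, with $\fock$ the symmetric Fock space over $\hilb=L^2(X)$, and the energy is given by the formal expression
\begin{equation}\label{eq:gsb}
H^{\mathrm{bare}}=K+\dG+\sum_{j=1}^N\big(B_j\,a^*(f_j)+B_j^*\,a(f_j)\big)\;.
\end{equation}
Here $K=K^*$ and $B_1,\dots,B_N$ are $D\times D$ matrices, $\omega\ge m>0$ is the dispersion relation, and $f_1,\dots,f_N$ are the form factors. If some $f_j$ is not square-integrable, the model has an ultraviolet (UV) divergence. We use the terminology of~\cite{LL,ALLV} for its strength:
\begin{itemize}
\item \textbf{Case 1}: all $\omega^{-1/2}f_j$ are square-integrable;
\item \textbf{Case 2}: this fails, but all $\omega^{-1}f_j$ are square-integrable;
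\item \textbf{Case 3}: some $\omega^{-1}f_j$ is not square-integrable.
\end{itemize}
This paper is about Case 2, including the \emph{critical} form factors, for which the power $\omega^{-1}$ cannot be replaced by any $\omega^{-1+\varepsilon}$.

\subsection{Previous results}

In Case 1 the interaction is a form perturbation of $\dG$ and no counterterm is needed~\cite{Lon,LL}. In Case 2, the standard spin--boson model was renormalized by Dam and M\o ller~\cite{DM}, and its rotating-wave version by Lonigro~\cite{Lon}. Hinrichs, Lampart and Valent\'in Mart\'in~\cite{HLV} treated normal and $2$-nilpotent couplings, using Weyl operators and interior--boundary conditions, respectively. More recent work includes a Feynman--Kac formula for the renormalized standard model~\cite{FH} and a wave function renormalization, based on a non-unitary dressing, which reaches Case 3~\cite{FHV}.

Arbitrary commuting matrices $B_1,\dots,B_N$ in Case 2 were treated by Alvarez, Lill, Lonigro and Valent\'in Mart\'in~\cite[Theorems~2.5 and~2.6]{ALLV}, and theirs is the only proof in this generality that we know of. They define the renormalized Hamiltonian on a space of dressed test vectors and take its Friedrichs extension. Density of that space comes from factorial moment bounds and a two-step approximation. For convergence of the cut-off Hamiltonians, they bound singular annihilation operators by the renormalized Hamiltonian. This involves normal ordering its square, which produces commutators $[B_j,B_{j'}^*]$ that are controlled at small coupling. Large coupling is then reached by a splitting into low and high boson energies and a Neumann series, and the resolvents are compared in rigged Hilbert spaces.

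\subsection{Our results (informal)}

We prove both theorems of~\cite{ALLV}, under the same assumptions on the model, without any of these steps. For $g=(f_j/\omega)_{j=1}^N$, the renormalized energy is $K$ plus the quadratic form
\[
q_g(\Psi)=\int\omega(k)\,\|\hat a_g(k)\Psi\|^2\,\di k\;,\qquad \hat a_g(k)=a(k)+\sum_{j=1}^N g_j(k)B_j\;.
\]
The difficulty is that the domain of $q_g$ moves with $g$. Let $T_g=\exp(-\sum_jB_ja^*(g_j))$ be the dressing operator of~\cite{ALLV}. The product $T_hT_g^{-1}$ intertwines $\hat a_g$ and $\hat a_h$, but it is in general unbounded. We use instead
\begin{equation}\label{eq:idea}
J=T_h\,r^{\cN}\,T_g^{-1}\;,\qquad\text{which satisfies}\qquad \hat a_h(k)\,J=r\,J\,\hat a_g(k)\;,
\end{equation}
where $0<r<1$ and $\cN$ is the number operator. The binomial theorem shows that $J$ is bounded, so $q_h(J\Psi)\le\|J\|^2q_g(\Psi)$. If $h$ is close to $g$ and $1-r$ is of the size of their distance, then $\|J\|$ is close to $1$ and $J$ barely moves vectors of bounded energy. Every trial state for one model thus yields an almost equally good trial state for the other, and this implies that the resolvents are close in norm. With $h=0$, the same operators reduce all density questions to the free field.

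One point of the statement needs care. The test domain of~\cite{ALLV} is built from an orthonormal basis in $\dom(\omega)$. We show that its Friedrichs extension is the limit of the cut-off Hamiltonians \emph{if and only if} this basis spans a form core for $\omega$. This condition is not stated in~\cite{ALLV}. It can always be arranged, and it is needed even for the free field. The limit itself exists regardless of any choice of basis.

The form $q_g$, the dressing $T_g$, the test domain and the relation $\hat a_gT_g=T_ga$ are all taken from~\cite{ALLV}, where the completion of the square is traced back to Glimm and Jaffe. Boundedness of operators of the type $\e^{a^*(u)}\e^{-t\dG}$ is known from work on Feynman--Kac formulas~\cite{GMM,MM}; Lemma~\ref{lem:binomial} is a version of this fact. Comparing resolvents through maps between form domains is the idea behind Post's identification operators~\cite{Post}. Finally, $r^{\cN}$ is the dilation $F(z)\mapsto F(rz)$ classically used to approximate holomorphic functions by polynomials. What we add is the operator~\eqref{eq:idea} and its use in this problem. The proofs rely only on textbook facts.

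\subsection{Outline of the paper}
Section~\ref{sec:setting} fixes the notation and states the two theorems. They are proved in Sections~\ref{sec:renormalization} and~\ref{sec:convergence}. Appendix~\ref{sec:basis} discusses the choice of basis, which is a question about the free field only.

\section{Setting and main results}\label{sec:setting}

\subsection{Mathematical setup}

Let $X$ be a $\sigma$-finite measure space, with measure written $\di k$, such that $\hilb=L^2(X)$ is separable. The $n$-boson sector $\hfrak^{(n)}$ consists of the symmetric functions in $L^2(X^n;\mathbb{C}^D)$, and $\Omega\in\fock$ is the vacuum. We carry out all algebraic computations in the space of arbitrary sequences
\[
\hseq:=\prod_{n=0}^\infty\hfrak^{(n)}\;,\qquad \|\Psi\|^2:=\sum_{n=0}^\infty\|\Psi^{(n)}\|^2\in[0,\infty]\;,
\]
in which $\hfrak$ is the subspace where the norm is finite. On $\hfrak^{(n)}$, the operators $\cN$ and $\dG$ multiply by $n$ and by $\omega(k_1)+\dots+\omega(k_n)$. For $\Psi\in\hseq$ and $u\in\hilb$, set
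\begin{align*}
(a^*(u)\Psi)^{(n)}(k_1,\dots,k_n)&:=\frac1{\sqrt n}\sum_{i=1}^nu(k_i)\,\Psi^{(n-1)}(k_1,\dots,k_{i-1},k_{i+1},\dots,k_n)\;,\\
(a(k)\Psi)^{(n)}(k_1,\dots,k_n)&:=\sqrt{n+1}\;\Psi^{(n+1)}(k,k_1,\dots,k_n)\;,
\end{align*}
with $(a^*(u)\Psi)^{(0)}:=0$. By Fubini's theorem, $a(k)\Psi\in\hseq$ for almost every $k$. An identity containing $a(k)$ is understood to hold for almost every $k$ when applied to any fixed $\Psi\in\hseq$.

We use the following standard consequences of these definitions, see e.g.~\cite{Arai}. Creation operators commute with each other, and
\begin{gather}
[a(k),a^*(u)]=u(k)\;,\qquad \|a^*(u)\Psi\|\le\|u\|\,\|(\cN+1)^{1/2}\Psi\|\;,\label{eq:ccr}\\
\int\|a(k)\Psi\|^2\,\di k=\|\cN^{1/2}\Psi\|^2\;,\qquad\int\omega(k)\|a(k)\Psi\|^2\,\di k=\|\dG^{1/2}\Psi\|^2\;,\label{eq:number}
\end{gather}
where infinite values are allowed. On $\dom(\cN^{1/2})\subset\hfrak$, the operator $a(u):=\int\overline{u(k)}\,a(k)\,\di k$ satisfies $\langle a(u)\Xi,\Psi\rangle=\langle\Xi,a^*(u)\Psi\rangle$. If $\omega\ge m>0$ and all $f_j\in\hilb$, then~\eqref{eq:gsb} is self-adjoint on $\dom(\dG)$ by the Kato--Rellich theorem.

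We also use the representation theorems for forms~\cite[Theorems~VI.2.1 and~VI.2.23]{Kato}. A closed, densely defined form $q\ge0$ with domain $\cQ$ determines a self-adjoint operator $L\ge0$ such that $\cQ=\dom(L^{1/2})$ and $q(\Psi)=\|L^{1/2}\Psi\|^2$. If $\Psi\in\cQ$ and $\Theta\in\hfrak$ satisfy $q(\Xi,\Psi)=\langle\Xi,\Theta\rangle$ for all $\Xi\in\cQ$, then $\Psi\in\dom(L)$ and $L\Psi=\Theta$.

\subsection{Renormalization in Case 2}

The following hypothesis, which is that of~\cite{ALLV}, is in force from now on.

\begin{assumption}\label{as:main}
The functions $\omega$ and $f_1,\dots,f_N$ are measurable, $\omega\ge m>0$ almost everywhere, and
\[
f_j/\omega\in L^2(X)\;,\qquad[B_j,B_{j'}]=0\qquad\text{for all }1\le j,j'\le N\;.
\]
\end{assumption}

We keep $\omega$ and the matrices fixed and let the form factors vary.

\begin{definition}\label{def:objects}
For $g=(g_1,\dots,g_N)\in\hilb^N$, let
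\[
|g|:=\sum_{j=1}^N\|B_j\|\,\|g_j\|\;,\qquad M_g(k):=\sum_{j=1}^Ng_j(k)B_j\;,\qquad\hat a_g(k):=a(k)+M_g(k)\;.
\]
The \textbf{renormalized form} and its domain are
\[
q_g(\Psi):=\int\omega(k)\,\|\hat a_g(k)\Psi\|^2\,\di k\;,\qquad\cQ_g:=\{\Psi\in\hfrak:q_g(\Psi)<\infty\}\;,
\]
and $\cQ_g$ carries the norm $\|\Psi\|_g:=(\|\Psi\|^2+m^{-1}q_g(\Psi))^{1/2}$. The \textbf{dressing operator} is
\[
T_g:=\sum_{p=0}^\infty\frac{(-A_g)^p}{p!}:\hseq\to\hseq\;,\qquad A_g:=\sum_{j=1}^NB_j\,a^*(g_j)\;.
\]
Since $A_g$ raises the boson number by one, this series is a finite sum in each sector.
\end{definition}

Fix an orthonormal basis $(e_\ell)_\ell\subset\dom(\omega)$ of $\hilb$, and define the test domains
\begin{equation}\label{eq:testdomain}
\cD_g:=\Span\big\{a^*(e_{\ell_1})\cdots a^*(e_{\ell_n})\,T_g(v\otimes\Omega)\big\}\subset\hseq\;,
\end{equation}
where $n\in\mathbb{N}_0$, the indices $\ell_1,\dots,\ell_n$ and $v\in\mathbb{C}^D$ are arbitrary. The model~\eqref{eq:gsb} corresponds to $g=f/\omega:=(f_j/\omega)_{j=1}^N$. For this $g$ and for $u\in\hilb$ we write, on $\dom(\cN^{1/2})$,
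\[
\hat a(u):=a(u)+\sum_{j=1}^N\langle u,g_j\rangle B_j=\int\overline{u(k)}\,\hat a_g(k)\,\di k\;,\qquad
\hat a^*(u):=a^*(u)+\sum_{j=1}^N\langle g_j,u\rangle B_j^*\;.
\]

\begin{theorem}[The renormalized Hamiltonian]\label{thm:construction}
Let Assumption~\ref{as:main} hold.
\begin{itemize}
\item[(i)] For every $g\in\hilb^N$, the form $q_g$ is closed and densely defined. We denote its self-adjoint operator by $L_g$, and set $H:=L_{f/\omega}+K\ge-\|K\|$.
\item[(ii)] The test domain $\cD:=\cD_{f/\omega}$ is a dense subspace of $\hfrak$, contained in $\dom(H)$ and in $\dom(\cN^{1/2})$. For $\Psi\in\cD$,
\begin{equation}\label{eq:action}
H\Psi=\sum_{\ell,\ell'}\langle e_\ell,\omega e_{\ell'}\rangle\,\hat a^*(e_\ell)\,\hat a(e_{\ell'})\Psi+K\Psi\;,
\end{equation}
and the series converges in $\hfrak$. In particular, the right-hand side defines a semi-bounded symmetric operator on $\cD$, which has a Friedrichs extension.
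\item[(iii)] This Friedrichs extension equals $H$ if and only if
\begin{equation}\label{eq:core}
\Span\{e_\ell\}\text{ is dense in }\dom(\omega^{1/2})=L^2(X,\omega\,\di k)\;.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Removal of the cut-off]\label{thm:convergence}
Let Assumption~\ref{as:main} hold, and let $(f_{j,\Lambda})_{\Lambda\in\mathbb{N}}\subset L^2(X)$ be any sequences with $f_{j,\Lambda}/\omega\to f_j/\omega$ in $L^2(X)$. Set
\begin{align*}
H_\Lambda&:=K+\dG+\sum_{j=1}^N\big(B_j\,a^*(f_{j,\Lambda})+B_j^*\,a(f_{j,\Lambda})\big)\;,\\
E_\Lambda&:=-\sum_{j,j'=1}^NB_j^*B_{j'}\int\frac{\overline{f_{j,\Lambda}(k)}f_{j',\Lambda}(k)}{\omega(k)}\,\di k\;.
\end{align*}
Then $H_\Lambda-E_\Lambda\to H$ in the norm resolvent sense. More precisely, with $g=f/\omega$ and $g_\Lambda=(f_{j,\Lambda}/\omega)_{j=1}^N$, for every $\Lambda$ and every $z\in\mathbb{C}\setminus\mathbb{R}$,
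\begin{equation}\label{eq:rate}
\big\|(H_\Lambda-E_\Lambda-z)^{-1}-(H-z)^{-1}\big\|\le C_z\,\big(1+\max\{|g|,|g_\Lambda|\}\big)\,|g-g_\Lambda|^{1/2}\;,
\end{equation}
where $C_z:=10\,m^{-1}\big(1+\|K-z-m\|/|\Im z|\big)^2$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:construction}(ii) contains~\cite[Theorem~2.5]{ALLV}. Theorems~\ref{thm:construction}(iii) and~\ref{thm:convergence} give~\cite[Theorem~2.6]{ALLV} for every basis satisfying~\eqref{eq:core}, and show that it cannot hold for any other basis. Example~\ref{ex:basis} shows that~\eqref{eq:core} can always be achieved but is not automatic.
\end{remark}

\begin{remark}
No rate is stated in~\cite[Theorem~2.6]{ALLV}, but its proof leads, for large $\Lambda$, to a bound linear in $|g-g_\Lambda|$, with a constant depending on the high-energy tails of the form factors. The bound~\eqref{eq:rate} has a smaller exponent, and an explicit constant which does not depend on these tails.
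\end{remark}

\section{Proof of renormalization in Case 2}\label{sec:renormalization}

We start by checking that the form controls the boson number.

\begin{lemma}[Closedness]\label{lem:closed}
For every $g\in\hilb^N$, the space $\cQ_g$ is complete, and
\begin{equation}\label{eq:Nbound}
\|\cN^{1/2}\Psi\|\le(1+|g|)\,\|\Psi\|_g\qquad\text{for all }\Psi\in\cQ_g\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $a(k)=\hat a_g(k)-M_g(k)$ in~\eqref{eq:number}. The triangle inequality in $L^2(X;\hfrak)$ and $\omega\ge m$ give $\|\cN^{1/2}\Psi\|\le(q_g(\Psi)/m)^{1/2}+|g|\,\|\Psi\|$, hence~\eqref{eq:Nbound}. A Cauchy sequence $(\Psi_i)$ in $\cQ_g$ therefore has a limit $\Psi$ in the graph norm of $\cN^{1/2}$, so $\hat a_g(\cdot)\Psi_i\to\hat a_g(\cdot)\Psi$ in $L^2(X;\hfrak)$. This sequence is also Cauchy in $L^2(X,\omega\,\di k;\hfrak)$, whose norm is stronger, so it converges there to the same limit.
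\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}[Damped dressing]\label{lem:binomial}
For $g\in\hilb^N$ and $0<r<1$, the operator $(T_g-1)r^{\cN}$ is bounded on $\hfrak$, with
\[
\|(T_g-1)\,r^{\cN}\|^2\le\e^{\theta}-1\;,\qquad\theta:=\frac{|g|^2}{1-r^2}\;.
\]
\end{lemma}

\begin{proof}
Let $\Psi\in\hfrak$. By~\eqref{eq:ccr}, $\|A_g^p\Psi^{(n-p)}\|\le|g|^p\sqrt{n!/(n-p)!}\,\|\Psi^{(n-p)}\|$. Therefore
\begin{align*}
\big\|\big((T_g-1)r^{\cN}\Psi\big)^{(n)}\big\|
&\le\sum_{p=1}^n\frac{|g|^p}{p!}\sqrt{\frac{n!}{(n-p)!}}\;r^{n-p}\,\|\Psi^{(n-p)}\|\\
&=\sum_{p=1}^n\bigg[\binom np(1-r^2)^p\,r^{2(n-p)}\bigg]^{1/2}\bigg[\frac{\theta^p}{p!}\,\|\Psi^{(n-p)}\|^2\bigg]^{1/2}\;.
\end{align*}
By the binomial theorem, the terms in the first bracket add up to at most $1$. The Cauchy--Schwarz inequality thus gives
\[
\|(T_g-1)r^{\cN}\Psi\|^2\le\sum_{n=1}^\infty\sum_{p=1}^n\frac{\theta^p}{p!}\,\|\Psi^{(n-p)}\|^2=(\e^\theta-1)\,\|\Psi\|^2\;.\qedhere
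\]
\end{proof}

We now use that the $B_j$ commute. It implies that $A_g$ commutes with $A_h$ and with $M_h(k)$ for all $g,h\in\hilb^N$. Since $[a(k),A_g]=M_g(k)$, we get $[a(k),A_g^p]=pA_g^{p-1}M_g(k)$. Also $r^{\cN}A_g=A_{rg}\,r^{\cN}$. Summing the exponential series in each sector, we obtain on $\hseq$
\begin{equation}\label{eq:algebra}
T_hT_g=T_{h+g}\;,\qquad r^{\cN}T_g=T_{rg}\,r^{\cN}\;,\qquad\hat a_h(k)\,T_g=T_g\,\hat a_{h-g}(k)\;.
\end{equation}

\begin{lemma}[Properties of the intertwiners]\label{lem:J}
For $g,h\in\hilb^N$ and $0<r<1$, let $J^r_{h,g}:=T_h\,r^{\cN}\,T_{-g}$.
\begin{itemize}
\item[(a)] $J^r_{h,g}$ is bounded on $\hfrak$, and $\|J^r_{h,g}-r^{\cN}\|^2\le\exp\big(|h-rg|^2/(1-r^2)\big)-1$.
\item[(b)] $J^r_{h,g}$ maps $\cQ_g$ into $\cQ_h$, and $\|J^r_{h,g}\Psi\|_h\le\|J^r_{h,g}\|\,\|\Psi\|_g$, where $\|J^r_{h,g}\|$ is the operator norm on $\hfrak$.
\item[(c)] As $r\uparrow1$, we have $J^r_{g,g}\to1$ strongly on $\hfrak$ and strongly on $\cQ_g$.
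\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:algebra}, $J^r_{h,g}=T_{h-rg}\,r^{\cN}$, so (a) is Lemma~\ref{lem:binomial}. From~\eqref{eq:algebra} and $a(k)r^{\cN}=r\,r^{\cN}a(k)$ we get
\begin{equation}\label{eq:intertwine}
\hat a_h(k)\,J^r_{h,g}=T_h\,a(k)\,r^{\cN}T_{-g}=r\,T_h\,r^{\cN}a(k)\,T_{-g}=r\,J^r_{h,g}\,\hat a_g(k)\;.
\end{equation}
Hence $q_h(J^r_{h,g}\Psi)\le\|J^r_{h,g}\|^2q_g(\Psi)$, which gives (b).

For $h=g$, the exponent in (a) equals $|g|^2(1-r)/(1+r)$. So $J^r_{g,g}$ is bounded uniformly in $r$, and $\|J^r_{g,g}-r^{\cN}\|\to0$. Since $r^{\cN}\to1$ strongly on $\hfrak$, the same is true of $J^r_{g,g}$. For $\Psi\in\cQ_g$, Eq.~\eqref{eq:intertwine} and dominated convergence now yield
\[
q_g(J^r_{g,g}\Psi-\Psi)=\int\omega(k)\,\big\|(rJ^r_{g,g}-1)\,\hat a_g(k)\Psi\big\|^2\,\di k\to0\;.\qedhere
\]
\end{proof}

The intertwiners carry density statements from one model to any other.

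\begin{proposition}[Transfer of density]\label{prop:density}
For every $g\in\hilb^N$, the space $\cD_g$ is contained in $\cQ_g$ and dense in $\hfrak$. If $\cD_h$ is dense in $\cQ_h$ for one $h\in\hilb^N$, then $\cD_g$ is dense in $\cQ_g$ for all $g\in\hilb^N$.
\end{proposition}

\begin{proof}
Creation operators commute with $T_g$, so $\cD_g=T_g\cD_0$. As $r^{\cN}\cD_0=\cD_0$, it follows that $J^r_{g,h}\cD_h=\cD_g$. Since $\cD_0\subset\cQ_0$, Lemma~\ref{lem:J}(b) gives $\cD_g=J^r_{g,0}\cD_0\subset\cQ_g$.

Suppose that $\cD_h$ is dense in $\cQ_h$. The map $J^r_{g,h}:\cQ_h\to\cQ_g$ is continuous, so the closure of $\cD_g$ in $\cQ_g$ contains its range. For every $\Psi\in\cQ_g$, this closure therefore contains
\[
J^r_{g,h}\,J^r_{h,g}\Psi=J^{r^2}_{g,g}\Psi\;,
\]
and these vectors tend to $\Psi$ as $r\uparrow1$ by Lemma~\ref{lem:J}(c). Hence $\cD_g$ is dense in $\cQ_g$. The same argument works with $\hfrak$ in place of both $\cQ_g$ and $\cQ_h$. Since $\cD_0$ is dense in $\hfrak$, so is $\cD_g$.
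\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Part (i) follows from Lemma~\ref{lem:closed} and Proposition~\ref{prop:density}.

(ii) Let $g=f/\omega$. The same two results show that $\cD$ is dense and that $\cD\subset\cQ_g\subset\dom(\cN^{1/2})$. Take $\Psi=T_g\Phi$ with $\Phi\in\cD_0$. By~\eqref{eq:ccr}, $a(k)\Phi=\sum_{\ell'}e_{\ell'}(k)\,a(e_{\ell'})\Phi$ with finitely many nonzero terms. So~\eqref{eq:algebra} gives
\[
\hat a_g(k)\Psi=\sum_{\ell'}e_{\ell'}(k)\,\Psi_{\ell'}\;,\qquad\Psi_{\ell'}:=T_g\,a(e_{\ell'})\Phi\in\cD\;,
\]
and in particular $\hat a(e_{\ell'})\Psi=\Psi_{\ell'}$. The linear map $u\mapsto\hat a^*(u)\Psi_{\ell'}$ is bounded from $\hilb$ to $\hfrak$ by~\eqref{eq:ccr}, and $\omega e_{\ell'}\in\hilb$. Hence the series in~\eqref{eq:action} converges, in any order, to the finite sum $\Theta:=\sum_{\ell'}\hat a^*(\omega e_{\ell'})\Psi_{\ell'}$. For every $\Xi\in\cQ_g$,
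\[
\langle\Xi,\Theta\rangle=\sum_{\ell'}\langle\hat a(\omega e_{\ell'})\Xi,\Psi_{\ell'}\rangle=\int\omega(k)\Big\langle\hat a_g(k)\Xi,\sum_{\ell'}e_{\ell'}(k)\Psi_{\ell'}\Big\rangle\,\di k=q_g(\Xi,\Psi)\;.
\]
Thus $\Psi\in\dom(L_g)$ and $L_g\Psi=\Theta$, which is~\eqref{eq:action}.

(iii) The form of the Friedrichs extension is the restriction of the form of $H$ to the closure of $\cD$ in $\cQ_g$. So the extension equals $H$ exactly when $\cD$ is dense in $\cQ_g$. By Proposition~\ref{prop:density}, this happens exactly when $\cD_0$ is dense in $\cQ_0=\dom(\dG^{1/2})$. That this is equivalent to~\eqref{eq:core} is a standard property of second quantization, whose proof we recall in Lemma~\ref{lem:free}.
\end{proof}

\section{Proof of norm resolvent convergence}\label{sec:convergence}

We compare two arbitrary renormalized models. The cut-off Hamiltonians will turn out to be among them.

\begin{proposition}[H\"older continuity of the resolvent]\label{prop:holder}
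For all $g,h\in\hilb^N$,
\[
\big\|(L_g+m)^{-1}-(L_h+m)^{-1}\big\|\le\frac{10}{m}\,\big(1+\max\{|g|,|h|\}\big)\,|g-h|^{1/2}\;.
\]
\end{proposition}

\begin{proof}
Put $R_g:=m(L_g+m)^{-1}$, so that $0\le R_g\le1$. Since $R_g^{1/2}$ maps $\hfrak$ isometrically onto $\cQ_g$,
\begin{equation}\label{eq:variational}
\|R_g^{1/2}\Phi\|=\sup\big\{|\langle\Phi,\Psi\rangle|:\Psi\in\cQ_g,\ \|\Psi\|_g\le1\big\}\qquad\text{for all }\Phi\in\hfrak\;.
\end{equation}
Fix any $\delta>|g-h|$, and set $c:=1+\max\{|g|,|h|\}$ and $\varepsilon:=c\sqrt\delta$. It suffices to prove $\|R_g-R_h\|\le10\varepsilon$. We may assume $\varepsilon<1$, and then also $\delta<1$.

Choose $r:=1-\delta$ and $J:=J^r_{h,g}$. Then $|h-rg|\le|h-g|+\delta|g|\le c\delta$ and $1-r^2\ge\delta$, so Lemma~\ref{lem:J}(a) gives
\[
\|J-r^{\cN}\|\le\big(\e^{\varepsilon^2}-1\big)^{1/2}\le2\varepsilon\;.
\]
Let $\|\Psi\|_g\le1$. From $(1-r^n)^2\le1-r^n\le n\delta$ and~\eqref{eq:Nbound} we get $\|(1-r^{\cN})\Psi\|\le\sqrt\delta\,\|\cN^{1/2}\Psi\|\le\varepsilon$. Using also Lemma~\ref{lem:J}(b), we find
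\[
\|J\Psi-\Psi\|\le3\varepsilon\;,\qquad\|J\Psi\|_h\le1+2\varepsilon\;.
\]
Now let $\|\Phi\|=1$, and use $J\Psi$ as a trial vector in~\eqref{eq:variational} for $R_h$:
\[
|\langle\Phi,\Psi\rangle|\le|\langle\Phi,J\Psi\rangle|+3\varepsilon\le(1+2\varepsilon)\|R_h^{1/2}\Phi\|+3\varepsilon\le\|R_h^{1/2}\Phi\|+5\varepsilon\;.
\]
Taking the supremum over $\Psi$ gives $\|R_g^{1/2}\Phi\|\le\|R_h^{1/2}\Phi\|+5\varepsilon$. The same holds with $g$ and $h$ exchanged, and both norms are at most $1$. Hence
\[
|\langle\Phi,(R_g-R_h)\Phi\rangle|=\big|\|R_g^{1/2}\Phi\|^2-\|R_h^{1/2}\Phi\|^2\big|\le10\varepsilon\;.
\]
As $R_g-R_h$ is self-adjoint, its norm is at most $10\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Since $f_{j,\Lambda}\in L^2(X)$, we have $\int\omega(k)\|M_{g_\Lambda}(k)\|^2\,\di k<\infty$, and so $\cQ_{g_\Lambda}=\cQ_0$ by the triangle inequality. For $\Xi\in\cQ_0$ and $\Psi\in\dom(\dG)$, expanding the scalar product gives
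\begin{align*}
q_{g_\Lambda}(\Xi,\Psi)
&=\langle\Xi,\dG\Psi\rangle+\sum_{j=1}^N\Big(\langle a(f_{j,\Lambda})\Xi,B_j\Psi\rangle+\langle B_j\Xi,a(f_{j,\Lambda})\Psi\rangle\Big)-\langle\Xi,E_\Lambda\Psi\rangle\\
&=\langle\Xi,(H_\Lambda-E_\Lambda-K)\Psi\rangle\;.
\end{align*}
So $L_{g_\Lambda}+K$ extends $H_\Lambda-E_\Lambda$. Both operators are self-adjoint, hence they are equal.

It remains to account for the bounded operator $W:=K-z-m$. Write
\[
R(z):=(H-z)^{-1}=(L_g+m+W)^{-1}\;,\qquad R_\Lambda(z):=(H_\Lambda-E_\Lambda-z)^{-1}=(L_{g_\Lambda}+m+W)^{-1}\;.
\]
The second resolvent identity gives $R(z)=(L_g+m)^{-1}(1-WR(z))$ and $R_\Lambda(z)=(1-R_\Lambda(z)W)(L_{g_\Lambda}+m)^{-1}$. Therefore
\[
R_\Lambda(z)-R(z)=\big(1-R_\Lambda(z)W\big)\Big[(L_{g_\Lambda}+m)^{-1}-(L_g+m)^{-1}\Big]\big(1-WR(z)\big)\;.
\]
Each outer factor has norm at most $1+\|W\|/|\Im z|$, so Proposition~\ref{prop:holder} gives~\eqref{eq:rate}. The right-hand side of~\eqref{eq:rate} tends to zero because $|g-g_\Lambda|\to0$.
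\end{proof}

\appendix
\section{The choice of the one-boson basis}\label{sec:basis}

\begin{lemma}[Form cores of the free field]\label{lem:free}
The space $\cD_0$ is dense in $\cQ_0$ if and only if~\eqref{eq:core} holds.
\end{lemma}

\begin{proof}
The factor $\mathbb{C}^D$ plays no role, so we omit it. By~\eqref{eq:number}, $\cQ_0$ is the orthogonal sum of the symmetric subspaces of $L^2(X^n,w_n\,\di k)$, where $w_n:=1+m^{-1}\sum_{i=1}^n\omega(k_i)$. Density of $\cD_0$ is therefore equivalent to density in each sector. For $n=1$ this is~\eqref{eq:core}, since $\omega/m\le w_1\le2\omega/m$.

Conversely, assume~\eqref{eq:core}. Then the products $e_{\ell_1}\otimes\dots\otimes e_{\ell_n}$ span a dense subspace of $L^2(X^n,\prod_i\omega(k_i)\,\di k)$. This space embeds continuously into $L^2(X^n,w_n\,\di k)$, because $w_n\le(n+1)\prod_i(\omega(k_i)/m)$. The image is dense, as one sees by restricting functions to the sets $\{\max_i\omega(k_i)\le s\}$ and letting $s\to\infty$. Finally, symmetrization is an orthogonal projection in $L^2(X^n,w_n\,\di k)$, and it maps these products into $\cD_0$.
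\end{proof}

\begin{example}\label{ex:basis}
The map $u\mapsto u/\omega$ from $L^2(X)$ to $L^2(X,\omega\,\di k)$ is bounded and has dense range. So, for any orthonormal basis $(u_\ell)$ of $L^2(X)$, Gram--Schmidt orthonormalization of $(u_\ell/\omega)$ produces a basis in $\dom(\omega)$ satisfying~\eqref{eq:core}.

To see that~\eqref{eq:core} can fail, take $X=\mathbb{R}$ and $\omega(k)=1+k^2$. The space $V:=\{u\in C_c(\mathbb{R}):\int u=0\}$ is dense in $L^2(\mathbb{R})$, so it contains an orthonormal basis $(e_\ell)\subset\dom(\omega)$. But $|\int u|\le\sqrt\pi\,\|\omega^{1/2}u\|$, so $V$ is not dense in $\dom(\omega^{1/2})$. If $K=0$ and all $B_j=0$, then $H_\Lambda-E_\Lambda=\dG$ for every $\Lambda$, whereas the Friedrichs extension built from this basis has a strictly smaller form domain.
\end{example}

\end{document}
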